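\documentclass[aps,floatfix,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{On the Stability of WIMPs in 331 Electroweak Gauge Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask whether the gauge group $SU(3)_c\otimes SU(3)_L\otimes U(1)_X$ can stabilize a dark matter particle by itself, as left-right and $SO(10)$ gauge groups can. We prove that the chirality of the known quarks forbids any discrete gauge remnant. This holds for every embedding of the electric charge and for arbitrary scalar and fermion representations. We then study accidental stability in the versions with neutral fermions or heavy charged leptons, and find the lowest dimension of a decay operator for every colorless scalar or vector-like multiplet with a neutral component. If the new particles lie below 100~TeV, either this dimension is at most five or a gauge coupling has a Landau pole below $10^{15}$~GeV. For the two known WIMP scenarios, we show that the scalar bilepton of the model with light right handed neutrinos decays in about $10^{-20}$~s through gauge interactions, and we list the symmetries that can be added to the model with heavy neutral fermions.
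\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

About a quarter of the energy of the Universe is in the form of cold dark matter (CDM)~\cite{planck}, for which the standard model (SM) has no candidate. A weakly interacting massive particle (WIMP) gives the right abundance naturally. However, a particle with a TeV mass and weak couplings does not live for the required $10^{26}$~s or more unless something forbids its decay. Gravity is expected to violate global symmetries, so one would like this protection to come from gauge invariance.

There are two standard ways to obtain it. The first is a discrete subgroup that survives the breaking of the gauge group~\cite{KW}. Matter parity arises in this way from $B-L$, left-right or $SO(10)$ symmetry when the Higgs representations are suitably chosen~\cite{martin,heeck}. The second is accidental stability, as in minimal dark matter~\cite{MDM,diluzio}. There the WIMP belongs to a multiplet too large to have decay operators of dimension five or less, and small enough to keep the theory perturbative. This idea was recently applied to a parity symmetric electroweak group in Ref.~\cite{baldwin}.

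Here we consider the $SU(3)_c\otimes SU(3)_L\otimes U(1)_X$ (331) models~\cite{singer,minimal,331RH}, which relate the number of families to the number of colors. WIMPs were proposed in the version with right handed neutrinos, 331RH$\nu$~\cite{jcap}, and in the one with heavy neutral fermions, 331LHN~\cite{331LHN}. The review in Ref.~\cite{review} identified the stabilizing symmetry as their main difficulty. It estimated a lifetime of $10^{43}$~s for the 331RH$\nu$ candidate and adopted the W-parity of Ref.~\cite{3311} for the 331LHN. Dong and collaborators argued that the usual 331 field contents have no stable candidate~\cite{3311,inert,simple}. The remedies in use are an imposed symmetry~\cite{inert,simple,echeverria,oliveira} or an extra gauged $U(1)$~\cite{3311,dong15,alves,kang}. These analyses concern particular sets of multiplets. They leave open whether other Higgs fields, other heavy fermions or a larger dark multiplet would make the additions unnecessary, as happens in left-right models.

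Our main result closes the first route completely: no 331 model with the observed chiral quarks has a discrete gauge remnant, whatever its field content. We close the second route for the 331RH$\nu$, the 331LHN and the version with heavy charged leptons, enlarged by any colorless scalars and vector-like fermions. To our knowledge neither result has been obtained before.

Section~\ref{sec2} fixes the models and the assumptions on their spectrum. In section~\ref{sec3} we prove the two results and then return to the WIMPs of the 331RH$\nu$ and 331LHN. Section~\ref{sec4} contains our conclusions.

\section{The 331 models}
\label{sec2}

By a 331 model we mean a weakly coupled theory with this gauge group, finitely many scalar and fermion multiplets, and electric charge
\be
Q_{\rm em}=T_3+Y\,,\qquad Y=\beta T_8+X\,.
\ee
The parameter $\beta$ and the $X$ charges are arbitrary real numbers. We let the parameter of $U(1)_X$ run over the real line, so nothing is assumed about the global form of the group.

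\subsection{Content}

An irreducible representation $(p,q)$ of $SU(3)_L$ is a traceless tensor with $p$ symmetric upper indices and $q$ symmetric lower ones. For a given component, let $n_i$ be the number of upper indices equal to $i$ minus the number of lower ones. The weights $(n_1,n_2,n_3)$ matter only up to a common shift. Within a multiplet they are invariant, with their multiplicities, under permutations of the $n_i$ (the Weyl group). We use the integers
\be
n=n_1-n_2=2T_3\,,\qquad j=n_3-n_2\,,
\ee
in terms of which
\be
K\equiv-\sqrt3\,T_8=j-\frac n2\,,\qquad Y=X+\frac y3\,(n-2j)\,,\qquad y\equiv\frac{\sqrt3}{2}\,\beta\,.
\label{KY}
\ee

Section~\ref{remnant} needs nothing more. Afterwards we specialize to $\beta=-1/\sqrt3$, with the scalars
\be
\chi=(\chi^0,\chi^-,\chi^{\prime0})^T,\ \ \eta=(\eta^0,\eta^-,\eta^{\prime0})^T\sim(1,3,-\tfrac13)\,,\qquad
\rho=(\rho^+,\rho^0,\rho^{\prime+})^T\sim(1,3,\tfrac23)\,.
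\ee
The components $\chi^{\prime0}$, $\eta^0$ and $\rho^0$ have vacuum expectation values (VEVs) $v_{\chi'}/\sqrt2$, $v_\eta/\sqrt2$ and $v_\rho/\sqrt2$. The fermions of the 331LHN are
\begin{align}
&f_{aL}=(\nu_a,e_a,N_a)_L^T\sim(1,3,-\tfrac13)\,,\qquad e_{aR}\sim(1,1,-1)\,,\qquad N_{aR}\sim(1,1,0)\,,\nonumber\\
&Q_{iL}=(d_i,-u_i,d'_i)_L^T\sim(3,\bar3,0)\,,\qquad Q_{3L}=(u_3,d_3,u'_3)_L^T\sim(3,3,\tfrac13)\,,\nonumber\\
&u_{aR},\,u'_{3R}\sim(3,1,\tfrac23)\,,\qquad d_{aR},\,d'_{iR}\sim(3,1,-\tfrac13)\,,
\label{content}
\end{align}
with $a=1,2,3$ and $i=1,2$. In the 331RH$\nu$ there is no $N_{aR}$, and $N_{aL}$ is replaced by the light field $(\nu_{aR})^c$.

We also consider the version with heavy charged leptons~\cite{ozer}, which we call 331HE. It has $f_{aL}\sim(1,\bar3,-\frac23)$ and six right handed leptons $(1,1,-1)$. Two quark families are in $(3,3,\frac13)$ and one is in $(3,\bar3,0)$, with five right handed singlets of up type and four of down type. It is often written in the conjugate convention, $\beta=+1/\sqrt3$.

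\subsection{Mass spectrum}
\label{spectrum}

Returning to a general 331 model, we make two assumptions.
\begin{itemize}
\item[(i)] The symmetry breaks in two steps. VEVs that are singlets of the SM group $G_{\rm SM}$ first break $SU(3)_L\otimes U(1)_X$, leaving a group $H$ that contains $G_{\rm SM}$ but not all of $SU(3)_L$. Electroweak VEVs, including that of a Higgs doublet, then break $H$ to a subgroup containing color and electromagnetism.
\item[(ii)] After the first step, the massless color triplet fermions are exactly the three SM families of quarks.
\end{itemize}
If (ii) failed there would be an extra quark whose mass vanishes with the electroweak VEVs. Such quarks do not decouple, and they face the Higgs data and direct searches that exclude a fourth family~\cite{fourth}. We assume nothing about the leptons, the heavy fermions or the way anomalies cancel.

Let us find $H$. The representation $(p,q)$ contains exactly one $SU(2)_L$ singlet, the component with all indices equal to 3, and it has $K=p-q$. The subgroup $U(2)$ generated by $SU(2)_L$ and $K$ preserves the direction of this singlet. Since $U(2)$ is a maximal closed subgroup of $SU(3)_L$, no other element does so when $(p,q)\neq(0,0)$. Using $X=Y-\beta T_8$, every element of $H$ is therefore an element of $G_{\rm SM}$ times some $e^{i\theta K}$. Define
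\be
k=\gcd\,\{\,p-q\,\}\,,
\ee
where the greatest common divisor is taken over the multiplets that have a VEV in the first step. Then
\be
H=G_{\rm SM}\cdot\{\,e^{2\pi i mK/k}:\ m\in\mathbb Z\,\}\,.
\label{H}
\ee
As $e^{2\pi iK}=(-1)^{2T_3}$ belongs to $SU(2)_L$, we have $H/G_{\rm SM}=Z_k$. We include the case $k=0$, in which $K$ is unbroken and congruence modulo $k$ means equality.

A triplet VEV gives $k=1$. Sextets alone give $k=2$, a parity under which the off-diagonal heavy gauge bosons are odd, just as under W-parity. Decuplets alone give $k=3$. The scalar sector thus allows any $k$.

\section{CDM stability in 331 models}
\label{sec3}

\subsection{Residual gauge symmetry}
\label{remnant}

The leptons are no obstacle to a remnant. In the 331RH$\nu$, a sextet VEV gives Majorana masses to the third components of $f_{aL}$ and leaves just the SM leptons massless, with $k=2$. The exotic quarks in Eq.~(\ref{content}) would stay massless too, and one might hope to cure this by choosing other quark multiplets. This is impossible.

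\medskip
\noindent{\bf Result 1.} {\it Every 331 model satisfying (i) and (ii) has $k=1$. The unbroken gauge group is exactly $G_{\rm SM}$ after the first step and exactly $SU(3)_c\otimes U(1)_{\rm em}$ after the second.}
\medskip

The proof uses the familiar fact that massive fermions cancel in any chiral count of unbroken charges, which also underlies Refs.~\cite{IR,fonseca}. We combine it with the Weyl group. By Eq.~(\ref{KY}), the SM generator
\be
r\equiv Y-y\,n=X-\frac{2y}{3}\,(n+j)
\label{r}
\ee
is symmetric in $n$ and $j$. For residues $a,b$ modulo $k$, let $\mathcal N(r;a,b)$ be the number of left handed minus right handed color triplet fermions with that value of $r$ and with $n\equiv a$, $j\equiv b$. All congruences below are modulo $k$. This count has two properties.

First, the permutation $n_1\leftrightarrow n_3$ exchanges $n$ and $j$ inside each multiplet. It preserves $X$, color and chirality, and by Eq.~(\ref{r}) it preserves $r$. Hence
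\be
\mathcal N(r;a,b)=\mathcal N(r;b,a)\,.
\label{sym}
\ee

Second, the masses generated in the first step are invariant under $H$. They only connect left and right handed states with the same $Y$, the same $n$ and the same $j$ modulo $k$. The heavy states therefore cancel in $\mathcal N$, and by (ii) it counts only three copies of the following states:
\be
\begin{array}{c|cccc}
 & u_L & d_L & u_R & d_R\\ \hline
{\rm sign} & + & + & - & -\\
n & 1 & -1 & 0 & 0\\
r & \ \frac16-y\ & \ \frac16+y\ & \ \frac23\ & \ -\frac13\
\end{array}
\label{quarks}
\ee
The values of $j$ may depend on the family. We choose the three massless doublets to be eigenstates of the unbroken transformations $e^{i\theta K}$, which commute with $G_{\rm SM}$. Since $j=K+T_3$, each doublet then obeys
\be
j(u_L)-j(d_L)\equiv1\,.
\label{doublet}
\ee
We now suppose $k\neq1$, so that $\pm1\not\equiv0$, and derive a contradiction.

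{\it The case $\beta\neq0$.} The sector $r=\frac16-y$ contains the $u_L$ but not the $d_L$. For special values of $y$ it also contains $u_R$ or $d_R$, but these contribute only at $a\equiv0$, with negative sign. So in this sector $\mathcal N(r;1,b)$ is the number of $u_L$ with $j\equiv b$, and $\mathcal N(r;a,b)$ can be positive only for $a\equiv1$. If some $u_L$ has $j\equiv b$, Eq.~(\ref{sym}) gives $\mathcal N(r;b,1)>0$, and so $b\equiv1$. Thus $j(u_L)\equiv1$ in every family. The same argument in the sector $r=\frac16+y$ gives $j(d_L)\equiv-1$. Equation~(\ref{doublet}) now reads $2\equiv1$, which is false for $k\neq1$.

{\it The case $\beta=0$.} Now $r=Y=X$, and the sector $r=\frac16$ contains the $u_L$, the $d_L$ and no other light state. All of them have positive sign and $n=\pm1$, so Eq.~(\ref{sym}) requires $j\equiv\pm1$ for each. By Eq.~(\ref{doublet}), $1$ must be congruent to $0$, $2$ or $-2$. For $k\neq1$ the only solution is
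\be
k=3\,,\qquad j(u_L)\equiv-1\,,\qquad j(d_L)\equiv1\,.
\ee
To exclude it, consider the sum
\be
S=\sum\,(\pm)\,n
\ee
over all color triplet fermions with $X=\frac16$ and $(n,j)\equiv(1,-1)$ modulo 3, the sign being the chirality. The masses conserve $n$ exactly, so the heavy states cancel again. Only the three $u_L$ remain, and $S=3$. On the other hand, cyclic permutation of $(n_1,n_2,n_3)$ acts as
\be
(n,j)\ \to\ (-j,\,n-j)\ \to\ (j-n,\,-n)\,.
\ee
It preserves the class $(1,-1)$ modulo 3, and the three values of $n$ add up to zero. Every complete multiplet therefore contributes zero to $S$, a contradiction.

We conclude that $k=1$, so $H=G_{\rm SM}$. The stabilizer of a Higgs doublet VEV in $G_{\rm SM}$ is $SU(3)_c\otimes U(1)_{\rm em}$, which completes the proof.

\medskip
A colorless and electrically neutral particle, elementary or composite, is thus invariant under the whole unbroken gauge group and cannot owe its stability to it.\footnote{A particle with a small unconventional electric charge can be stabilized by electromagnetism~\cite{delnobile}. We only consider neutral candidates.} The result covers the minimal model~\cite{minimal}, the flipped model~\cite{flipped} and any enlargement of their field content. It also covers supersymmetric versions, where it shows that R-parity cannot be a remnant of the 331 group.

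There are two further consequences. The gauge orbit of the first-step vacuum is always that of a single triplet, the sphere $S^5$, so the breaking of the gauge group at that step gives no topological strings or monopoles. Also, suppose that the theory has an extra gauge or global symmetry group $A$, which commutes with the 331 group and does not enter $Q_{\rm em}$. By Result~1, the projection of the full unbroken group onto $A$ has kernel $SU(3)_c\otimes U(1)_{\rm em}$. Modulo color and electromagnetism, the unbroken symmetry is then isomorphic to a subgroup of the group $A$ that was added.

\subsection{Accidental stability}
\label{accidental}

A WIMP could still be long lived because its decay operators have high dimension. For a mass $M=1$~TeV and $\Lambda_{Pl}=10^{19}$~GeV, dimensional analysis gives $\tau\sim16\pi\Lambda_{Pl}^2/M^3\sim10^{6-7}$~s for an operator of dimension five. We therefore adopt the usual criteria of minimal dark matter~\cite{MDM}: no decay operator of dimension five or less, and no Landau pole below $\Lambda_{Pl}$. In this subsection every gauge invariant operator is allowed. We leave aside the minimal model, which has a Landau pole at a few TeV~\cite{landau}.

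Add to the 331RH$\nu$, 331LHN or 331HE a colorless multiplet $\Psi$ with a neutral component. It is a scalar, or a Dirac or Majorana fermion with a gauge invariant mass. We fix the common shift of the $n_i$ by $X=-(n_1+n_2+n_3)/3$, which gives $Q_{\rm em}=-n_2$. A multiplet is then labeled by its highest weight $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, with $p=\lambda_1-\lambda_2$ and $q=\lambda_2-\lambda_3$. Its conjugate is $(-\lambda_3,-\lambda_2,-\lambda_1)$. In this notation
\be
\chi,\eta\sim(1,0,0)\,,\quad \rho^*\sim(1,1,0)\,,\quad e_R\sim(1,1,1)\,,\quad
f_L\sim\begin{cases}(1,0,0)&\mbox{331RH$\nu$, 331LHN}\\ (1,1,0)&\mbox{331HE.}\end{cases}
\ee
Since $n_2$ runs from $\lambda_3$ to $\lambda_1$ in unit steps, $\Psi$ has a neutral component exactly when the $\lambda_i$ are integers with $\lambda_1\geq0\geq\lambda_3$. We define
\be
\ell=p+q=\lambda_1-\lambda_3\,.
\ee
A gauge singlet has renormalizable decay couplings, so we take $\ell\geq1$. We call a fermion {\it exceptional} if, up to conjugation, $\lambda=(\ell,\ell,0)$ in the 331RH$\nu$ or 331LHN, or $\lambda=(\ell,0,0)$ in the 331HE.

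\medskip
\noindent{\bf Result 2.} {\it The lowest dimension of an invariant operator that is linear in $\Psi$, and otherwise made of the original fields, is}
\be
d=\begin{cases}\ell+1&\mbox{for a scalar,}\\ \ell+2&\mbox{for a fermion that is not exceptional,}\\ \ell+3&\mbox{for an exceptional fermion.}\end{cases}
\label{d}
\ee
{\it If all new particles lie below $\mu_0=100$~TeV, every multiplet with $d\geq6$ gives a gauge coupling a perturbative Landau pole below $10^{15}$~GeV.}
\medskip

We first construct the operators. Conjugating $\Psi$ if necessary, take $\lambda_2\geq0$ and write
\be
\lambda=a\,(1,0,0)+b\,(1,1,0)+c\,(0,0,-1)\,,\qquad a+b+c=\ell\,,
\ee
with $a=\lambda_1-\lambda_2$, $b=\lambda_2$ and $c=-\lambda_3$. A tensor product always contains the representation whose highest weight is the sum of those of its factors. This component is symmetric in identical factors, so it does not vanish for repeated scalars. For a scalar $\Psi$ we obtain
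\be
\Psi^\dagger\,\chi^a\,(\rho^*)^b\,(\eta^*)^c\,,
\label{op}
\ee
of dimension $\ell+1$. For a fermion, we modify Eq.~(\ref{op}) as follows and contract the lepton with the appropriate chirality of $\Psi$.
\begin{itemize}
\item In the 331RH$\nu$ and 331LHN, replace one $\chi$ by $f_L$ if $a\geq1$, or one $\eta^*$ by $(f_L)^c$ if $c\geq1$. If $a=c=0$, which is the exceptional case, replace one $\rho^*$ by $e_R\eta^*$.
\item In the 331HE, replace one $\rho^*$ by $f_L$ if $b\geq1$, or one product $\chi\eta^*$ by $f_L\rho$ if $a,c\geq1$. What remains is the exceptional case $(\ell,0,0)$ or its conjugate, where we replace one $\chi$ by $e_R\rho$.
\end{itemize}
Each replacement preserves the sum of highest weights and gives the dimension in Eq.~(\ref{d}). By irreducibility, every component of $\Psi$ appears in the operator.

For the lower bound, suppose $\lambda$ occurs in a product of fields with highest weights $\mu^{(i)}$. Then $\sum_i\mu^{(i)}-\lambda$ is a non-negative combination of the simple roots $(1,-1,0)$ and $(0,1,-1)$, on each of which $\ell=1$. Therefore
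\be
\ell(\lambda)\leq\sum_i\ell(\mu^{(i)})\,,\qquad\mbox{with equality only if}\quad\lambda=\sum_i\mu^{(i)}\,.
\label{sub}
\ee
The original scalars have $\ell=1$, field strengths have $\ell\leq2$, and covariant derivatives do not change the representation. So the dimension of each bosonic factor is at least its $\ell$. The original fermions have $\ell\leq1$, so their dimension is at least $\ell+\frac12$. This gives $d\geq\ell+1$ for a scalar. A fermion $\Psi$ needs at least one other fermion, which gives $d\geq\ell+2$.

Reaching $d=\ell+2$ requires equality in Eq.~(\ref{sub}) and exactly one other fermion, with $\ell=1$. By color invariance this fermion is $f_L$ or its conjugate. The possible factors then have highest weights $(1,0,0)$, $(1,1,0)$, $(0,0,-1)$, $(0,-1,-1)$ and $(1,0,-1)$. If $\lambda_3=0$, only the first two can occur. Hence $(\ell,\ell,0)$ requires all factors to be $(1,1,0)$, and $(\ell,0,0)$ requires all to be $(1,0,0)$. In the exceptional cases neither $f_L$ nor its conjugate has the required weight, so $d\geq\ell+3$. This proves Eq.~(\ref{d}).

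The multiplets with $d\geq6$ are thus the exceptional fermion decuplets, the fermions with $\ell\geq4$ and the scalars with $\ell\geq5$. At one loop, a coupling that obeys $d\alpha^{-1}/d\ln\mu=-b/2\pi$ with $b>0$ has its pole at
\be
\ln\frac{\Lambda}{\mu_0}=\frac{2\pi}{b}\,\alpha^{-1}(\mu_0)\,.
\label{pole}
\ee
All three models have twelve fermion triplets or antitriplets and three scalar triplets. The sum of $X^2$ over Weyl components is 12 in the 331RH$\nu$ and 331LHN and 20 in the 331HE, and over complex scalars it is 2. Without $\Psi$ we then have
\be
b_L=-11+4+\tfrac12=-\tfrac{13}{2}\,,\qquad b_X=\tfrac{26}{3}\ \ (\mbox{331RH$\nu$, 331LHN})\,,\qquad b_X=14\ \ (\mbox{331HE})\,.
\ee
A Dirac fermion, Majorana fermion, complex scalar or real scalar adds $\frac43T$, $\frac23T$, $\frac13T$ or $\frac16T$ to $b_L$, respectively. The Dynkin index is
\be
T=\frac{(\ell+2)\,(\ell+1+pq)\,(\ell^2+3\ell-pq)}{48}\,.
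\ee
It increases with $\ell$, and with $pq$ in the allowed range $0\leq pq\leq\ell^2/4$. Majorana fermions and real scalars need $p=q$. A Dirac decuplet adds $\frac{40}{3}X^2$ to $b_X$.

We also need upper bounds on the inverse couplings at $\mu_0$. At $M_Z$ one has $\alpha_L^{-1}\simeq29.6$ and $\alpha_Y^{-1}\simeq98.4$. Between $M_Z$ and $\mu_0$ the weak coefficient is at least $-\frac{19}{6}-\frac72=-\frac{20}{3}$. Here the first term is the SM value, the second is due to the doublet of heavy gauge bosons, and any other particle adds a non-negative amount. At the breaking scale $\alpha_X^{-1}=\alpha_Y^{-1}-\frac13\alpha_L^{-1}$, and the abelian couplings grow with energy. Hence
\be
\alpha_L^{-1}(\mu_0)\leq29.6+\frac{20/3}{2\pi}\ln\frac{\mu_0}{M_Z}\simeq37\,,\qquad \alpha_X^{-1}(\mu_0)<98.4\,.
\ee
Inserting these in Eq.~(\ref{pole}) gives all rows of Table~\ref{tab} except the last.

\begin{table}[t]
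\centering
\begin{tabular}{l|c|c|c}
\hline\hline
Multiplet with $d\geq6$ & Charge or index & Coefficient & $\Lambda$ (GeV) at most\\ \hline
Dirac $(3,3,0)$ in 331RH$\nu$, 331LHN & $X=-2$ & $b_X=62$ & $2\times10^{9}$\\
Dirac $(3,0,0)$ in 331HE & $X=-1$ & $b_X=82/3$ & $7\times10^{14}$\\
Dirac, $\ell\geq4$ & $T\geq35/2$ & $b_L\geq101/6$ & $1\times10^{11}$\\
Majorana, $\ell\geq4$ & $T\geq27$ & $b_L\geq23/2$ & $6\times10^{13}$\\
Real scalar, $\ell\geq6$ & $T\geq120$ & $b_L\geq27/2$ & $3\times10^{12}$\\
Complex scalar, $\ell\geq5$, not a 21-plet & $T\geq105/2$ & $b_L\geq11$ & $2\times10^{14}$\\
Complex scalar 21-plet (two loops) & $T=35$ & $b_L=31/6$ & $7\times10^{11}$\\ \hline\hline
\end{tabular}
\caption{All multiplets with no operator of dimension five or less linear in them, and rounded upper bounds on the Landau pole that each produces.}
\label{tab}
\end{table}

The last row is the scalar with $(p,q)=(5,0)$ or its conjugate. Its one-loop coefficient is small because of a cancellation, so the two-loop term must be kept~\cite{jones}:
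\be
\frac{d\alpha_L^{-1}}{d\ln\mu}=-\frac{b_L}{2\pi}-\frac{B\,\alpha_L}{8\pi^2}\,,\qquad
B=-102+\sum_{\rm Weyl}(2C+10)\,T+\sum_{\rm complex\ scalars}(4C+2)\,T\,,
\label{twoloop}
\ee
where $C$ is the quadratic Casimir. We have dropped the terms with the other gauge couplings, which lower the pole. We have also dropped the Yukawa terms, which shift $b_L$ by amounts of order $1/16\pi^2$ for couplings of order one. The 21-plet has $C=40/3$, so $B=-102+76+11+5810/3=5765/3$. With $\kappa=B/(4\pi b_L)\simeq29.6$, Eq.~(\ref{twoloop}) integrates to
\be
\ln\frac{\Lambda}{\mu_0}\leq\frac{2\pi}{b_L}\int_0^{37}\frac{x\,dx}{x+\kappa}
=\frac{2\pi}{b_L}\left[37-\kappa\ln\left(1+\frac{37}{\kappa}\right)\right]\simeq15.8\,.
\ee
In the other rows the two-loop gauge terms are also positive and only lower $\Lambda$. This completes the derivation of Result~2.

Further multiplets cannot help, since they remove no operator and lower no coefficient $b$. These models therefore have no analog of the fermion quintuplet of Ref.~\cite{MDM}. We chose $\mu_0$ to be of the order of the unitarity limit on the mass of a thermal relic~\cite{GK}.

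\subsection{WIMP in 331RH$\nu$}

The candidate in this model is the scalar bilepton $\phi\simeq\eta^{\prime0}$~\cite{jcap}. The lifetime of $10^{43}$~s in Ref.~\cite{review} was based on an operator that violates lepton number. But $\phi$ can decay without violating it, because two light leptons carry the same lepton number as $\phi$. It was already argued in Refs.~\cite{3311,inert} that the proposed symmetries do not protect $\phi$, and Ref.~\cite{oliveira} notes its decay through the neutrino mass operators. Here we compute a contribution to the width that comes from the kinetic terms alone, and which no added symmetry can remove.

We take $m_W\ll m_\phi<m_V$ and work at leading order in the electroweak VEVs. The heavy gauge bosons $U^0$ and $V^-$ form a doublet $\mathcal V_\alpha$ of mass $m_V=gv_{\chi'}/2$, with couplings
\be
\mathcal L\supset\frac{g}{\sqrt2}\,\mathcal V^\mu_\alpha\left[\sum_a\bar L_{a\alpha}\gamma_\mu(\nu_{aR})^c+i\left(\eta_\alpha^*\,\partial_\mu\phi-\phi\,\partial_\mu\eta_\alpha^*\right)\right]+{\rm h.c.}
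\ee
Here $L_a$ are the lepton doublets and $\eta_\alpha=(\eta^0,\eta^-)$. The latter contains the SM Higgs doublet with squared amplitude $\xi=v_\eta^2/(v_\eta^2+v_\rho^2)$. Exchange of $\mathcal V$ makes $\phi$, of momentum $P$, decay into this doublet and two leptons of momenta $k_1$ and $k_2$. The components of the doublet stand for the Higgs boson and the longitudinal $W$ and $Z$. For massless leptons the lepton current is conserved, and up to a phase
\be
\mathcal M=\frac{\sqrt\xi\,g^2}{m_V^2-s}\,P^\mu\,\bar u(k_2)\gamma_\mu P_L\,v(k_1)\,,\qquad s=(k_1+k_2)^2\,.
\ee
With $x_i=2P\cdot k_i/m_\phi^2$, the spin sum is
\be
\sum|\mathcal M|^2=\frac{2\xi g^4\left[2(P\cdot k_1)(P\cdot k_2)-m_\phi^2\,k_1\cdot k_2\right]}{(m_V^2-s)^2}
=\frac{16\,\xi\,m_\phi^4}{v_{\chi'}^4}\,\frac{(1-x_1)(1-x_2)}{(1-s/m_V^2)^2}\,.
\ee
The differential width is $d\Gamma=m_\phi\sum|\mathcal M|^2\,dx_1dx_2/256\pi^3$, over the region $x_1,x_2\leq1\leq x_1+x_2$. The last denominator is at most one, and $(1-x_1)(1-x_2)$ integrates to $1/24$. Summing over the two values of $\alpha$ and the three families gives
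\be
\Gamma_\phi\geq\frac{\xi\,m_\phi^5}{64\pi^3\,v_{\chi'}^4}\,,\qquad
\tau_\phi\lesssim2.6\times10^{-20}\ {\rm s}\ \left(\frac{1/2}{\xi}\right)\left(\frac{1\ {\rm TeV}}{m_\phi}\right)^5\left(\frac{v_{\chi'}}{10\ {\rm TeV}}\right)^4 .
\label{width}
\ee
For the values quoted in Ref.~\cite{review}, $m_\phi=1$~TeV, $v_{\chi'}=5.5$~TeV and $\xi=1/2$, the bound is $2.4\times10^{-21}$~s. As long as the right handed neutrinos are light, $\phi$ cannot be a WIMP.

\subsection{WIMP in 331LHN}

In this model the $N_a$ are heavy, and an added symmetry can work. Omitting couplings and family indices, the Yukawa terms are
\be
\bar Q_{iL}(\chi^*d'_R+\eta^*d_R+\rho^*u_R)+\bar Q_{3L}(\chi u'_R+\eta u_R+\rho d_R)+\bar f_L(\chi N_R+\rho e_R)+{\rm h.c.}
\label{yuk}
\ee
They conserve the charge $G$ of Ref.~\cite{331LHN}, which vanishes on the SM fields and on the VEVs. It can be written as $G=-\frac23K+\mathcal G$, where $\mathcal G$ commutes with the gauge group and has the nonzero values
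\be
\mathcal G(f_L,Q_{3L},\eta,\rho)=-\tfrac13\,,\quad \mathcal G(Q_{iL})=\tfrac13\,,\quad \mathcal G(\chi)=\tfrac23\,,\quad \mathcal G(N_R,u'_R)=-1\,,\quad \mathcal G(d'_R)=1\,.
\ee

There is no other choice that leaves the SM fields untouched. Let $s$ be a symmetry of Eq.~(\ref{yuk}), given by a gauge transformation times a linear map that commutes with the gauge group. Suppose that $s$ fixes the vacuum, the SM gauge bosons and the SM fermions. Its $SU(3)_L$ part commutes with $SU(2)_L$, so it equals $e^{-2i\theta K/3}$ for some $\theta$. Then $s'=s\,e^{-i\theta G}$ commutes with the whole gauge group. Such a map fixes an entire multiplet as soon as it fixes one nonzero vector in it. Each of $f_L$, $Q_L$, $\chi$, $\eta$ and $\rho$ contains a SM fermion or a VEV, and $\langle\chi\rangle$ and $\langle\eta\rangle$ are linearly independent, so $s'$ fixes all of them. The nonsingular heavy mass matrices then force it to fix $N_R$, $u'_R$ and $d'_R$. Hence $s=e^{i\theta G}$.

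Such symmetry groups are therefore $U(1)_G$ and its subgroups. Each finite subgroup $Z_M$ can be gauged without adding fermions, because all the anomalies of $\mathcal G$ cancel:
\begin{align}
SU(3)_c^2\,\mathcal G&:\ 3\left(-\tfrac13+\tfrac23\right)-(-1+2)=0\,, &
SU(3)_L^2\,\mathcal G&:\ 3\left(-\tfrac13\right)+3\left(-\tfrac13+\tfrac23\right)=0\,,\nonumber\\
X^2\mathcal G&:\ -\tfrac13-\tfrac13+\tfrac23=0\,, &
X\mathcal G^2&:\ -\tfrac13+\tfrac13-3\left(\tfrac23-\tfrac23\right)=0\,,\nonumber\\
\mathcal G^3&:\ \left(-\tfrac13+3\right)+\left(\tfrac13-3\right)=0\,, &
{\rm gravity}^2\,\mathcal G&:\ (-3+3)+(3-3)=0\,.
\end{align}
Gauging $\mathcal G$ gives a 3311 model of the kind studied in Refs.~\cite{3311,dong15}. The VEV of a 331 singlet with $\mathcal G=M\geq2$ then leaves an exact $Z_M$~\cite{KW}, and the lightest particle with $G=\pm1$ is stable. The case $M=2$ is the W-parity of Ref.~\cite{3311}. Result~1 shows that no change of field content can turn it into a subgroup of the 331 group.

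\section{Conclusions}
\label{sec4}

We have proved that a 331 gauge group leaves no discrete remnant. The proof needs only the two-step breaking and the absence of extra chiral quarks. It holds for every $\beta$ and every choice of representations, because the Weyl group of $SU(3)_L$ ties the would-be discrete charges of the quarks to their weak isospin in a way that a doublet cannot satisfy. The difficulty pointed out in Ref.~\cite{review} for two particular models is thus a property of the gauge group.

For the 331RH$\nu$, 331LHN and 331HE we have also found the lowest dimension of a decay operator, Eq.~(\ref{d}), for every colorless scalar or vector-like multiplet with a neutral component. With the new particles below 100~TeV, each multiplet that avoids operators of dimension five brings a Landau pole below $10^{15}$~GeV. This excludes accidental stability in the sense of minimal dark matter. It does not address candidates that live long because they are very light or have tuned couplings, nor added sets of chiral fermions.

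Of the two known scenarios, the 331RH$\nu$ with light right handed neutrinos loses its scalar WIMP to the gauge mediated decay in Eq.~(\ref{width}). The 331LHN keeps its candidates, $\phi$ or the lightest $N_a$, when a subgroup of $U(1)_G$ is gauged. An enlargement of the gauge group, if only by a discrete factor, is unavoidable in any 331 model whose WIMP is exactly stable by gauge invariance.

\end{document}
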